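\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\ord{\operatorname{ord}}
\def\div{\operatorname{div}}
\def\vol{\operatorname{vol}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}

\begin{document}
\title[Families of orbits]{Families of orbits and a Hilbert--Mumford criterion\\
for non-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a linear action of an affine algebraic group whose invariants
generate the field of rational invariants, we determine the vectors at
which the invariants vanish to an order growing linearly with their
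degree. They are the vectors sharing a fiber with the origin in a family
of general orbits over a normal surface. Finite generation is not
assumed; when it holds, this describes the null cone. The proof rests on
a result about big divisors: their asymptotic multiplicities can be
computed from Zariski decompositions on surfaces. An application is a
necessary and sufficient criterion for Doran--Kirwan stability under
factorial actions of unipotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Let an affine algebraic group $G$ act linearly on a finite dimensional
vector space $V$ over an algebraically closed field $\KK$ of
characteristic zero. For reductive $G$, one can understand the quotient
without computing any invariant. Two vectors have the same invariants
exactly when their orbit closures meet. In particular, the null cone
consists of the vectors whose orbit closure contains the origin; this is
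the geometric statement behind the Hilbert--Mumford criterion.

For non-reductive groups this description fails. The orbits of a
unipotent group are all closed. Limits of pairs of equivalent points do
not exhaust the pairs with equal invariants~\cite{DuKr}, and the
invariants need not be finitely generated, already for
$G=\KK^2$~\cite{Te}. Arzhantsev, Celik and Hausen~\cite{ACH} study
categorical quotients of {\em factorial\/} actions, those for which each
invariant hypersurface is cut out by an invariant function. These
quotients, like the stable locus of Doran and Kirwan~\cite{DoKi}, are
defined by means of invariants. The known criteria of Hilbert--Mumford
type need further input: a suitable reductive envelope~\cite{DoKi}, or a
grading of the unipotent radical together with conditions on
stabilizers~\cite{BDHK}, \cite{HHJ}.

We give a criterion that needs no such input. A {\em family of orbits\/}
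in a $G$-variety $X$ over a normal variety $S$ is a closed invariant
subset $\Gamma\subseteq S\times X$ such that $\Gamma\to S$ is surjective,
every irreducible component of $\Gamma$ dominates $S$, and the general
fiber is the closure of an orbit. Two points of $X$ are {\em linked\/} if
they lie in a common fiber of a family of orbits over a normal
{\em surface}. Linked points have the same invariants, see
Lemma~\ref{lem:descend}. In the main result, $\ord_x$ denotes the order
of vanishing at $x$.

\begin{theorem}
\label{thm:main}
Let $X\subseteq V$ be a closed, irreducible, normal, $G$-invariant cone.
Suppose that $A:=\Of(X)^G$ differs from $\KK$ and has field of fractions
$\KK(X)^G$. For $x\in X$, the two conditions below are equivalent.
\begin{enumerate}
\item[(i)]
There is an $\varepsilon>0$ such that $\ord_xf\ge\varepsilon\deg f$ for
all homogeneous $f\in A$.
\item[(ii)]
For each homogeneous $0\ne c\in A$, the point $x$ is linked to the origin
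by a family on which $c$ does not vanish identically.
\end{enumerate}
\end{theorem}

The hypothesis on the field of fractions holds for all unipotent groups
and for all factorial actions, see~\cite[Lemma~3.2]{ACH}. In particular,
it holds for every representation of a connected group without
non-trivial characters. If $A$ is generated in degrees at most $N$, then
(i) holds with $\varepsilon=1/N$ at every point of the null cone. This
gives the following.

\begin{corollary}
\label{cor:null}
If, in Theorem~\ref{thm:main}, the algebra $A$ is finitely generated,
then the null cone is the set of points linked to the origin.
\end{corollary}

The same families describe the fibers of the quotients of~\cite{ACH}.
Take a factorial action on a normal variety $X$ and a finitely generated
normal subalgebra $B\subseteq\Of(X)^G$ with field of fractions
$\KK(X)^G$. Assume that the image $Y$ of $X\to\Spec B$ lies in an open set
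$Y''\subseteq\Spec B$ in which its complement has codimension at least
two. This holds for $B=\Of(X)^G$ if that algebra is finitely generated.
By~\cite[Theorem~1.1]{ACH}, the map $\pi\colon X\to Y$ is then a
categorical quotient among constructible spaces.

\begin{theorem}
\label{thm:fibers}
In this situation, $\pi(x)=\pi(y)$ holds if and only if $x$ and $y$ are
linked.
\end{theorem}

Theorem~\ref{thm:fibers} is much easier than Theorem~\ref{thm:main},
because the surface can be chosen inside the quotient. In general there
is no variety in which to choose it. We construct it by contracting the
negative part of a Zariski decomposition, supplied by the next theorem.
For a big divisor $D$ and a prime divisor $E$ on a smooth projective
variety, Nakayama's multiplicity $\sigma_E(D)$ is the infimum of the
coefficients of $E$ in the effective $\QQ$-divisors
$D'\sim_\QQ D$, see~\cite{Na}. On a surface, it is the coefficient of $E$
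in the negative part of $D$.

\begin{theorem}
\label{thm:surf}
Let $D$ be a big divisor on a smooth projective variety $Y$ of dimension
$n\ge2$. Fix a prime divisor $E$, a reduced divisor $\Theta$ not
containing $E$, and $\eta>0$. Then there are a smooth projective surface
$S$, a morphism $i\colon S\to Y$ with $i(S)\not\subseteq E\cup\Theta$,
and an irreducible curve $C\subset S$ with coefficient one in $i^*E$ and
zero in $i^*\Theta$, such that $i^*D$ is big and
$$
\sigma_C(i^*D) \ > \ \sigma_E(D)-\eta .
$$
\end{theorem}

If $\Theta$ contains the other components of a nearly optimal $D'$, then
also $\sigma_C(i^*D)<\sigma_E(D)+\eta$. Thus surfaces determine all
asymptotic multiplicities, and with them the non-nef locus. In contrast,
the $D$-negative curves need not cover that
locus~\cite[Section~6]{BDPP}. Theorem~\ref{thm:surf} is an algebraic
counterpart of Poletsky's disc formula~\cite{Po}, which suggested it.

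Now let $G$ be unipotent, and write $P\subseteq\PP(V)$ for the
projectivization of the normal cone $X$. A point of $P$ is
{\em stable\/} in the sense of~\cite{DoKi} if it lies in $P_f$ for some
homogeneous invariant $f$ of positive degree such that $\Of(P_f)^G$ is
finitely generated and $P_f\to\Spec\Of(P_f)^G$ is a locally trivial
principal bundle. Given $p\in P$ with non-dense orbit, let
$b\colon\widetilde P\to P$ be the normalized blow up of
$\overline{G\cdot p}$, with exceptional Cartier divisor $E$. For large
$k$, the bundle $\mathcal L_k:=b^*\Of(k)\otimes\Of(-E)$ is ample. Let
$X_k$ be the cone over $\widetilde P$ in a projectively normal embedding
given by a power of $\mathcal L_k$.

\begin{theorem}
\label{thm:stable}
Let the action of the unipotent group $G$ on $X$ be factorial, for
instance $X=V$. A smooth point $p\in P$ with non-dense orbit is stable if
and only if
\begin{enumerate}
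\item[(a)]
$G$ acts properly on an invariant open neighbourhood of $p$, and
\item[(b)]
for some $k$, no non-zero vector of $X_k$ lying over $p$ is linked to the
origin.
\end{enumerate}
\end{theorem}

Again, finite generation is not assumed. Testing positivity at a point
on its blow up is a familiar idea from the theory of Seshadri constants,
compare~\cite{KuLo}. Maps from punctured surfaces also govern the
existence of good moduli spaces~\cite{AHH}. There they are required to
extend, whereas here their failure to extend carries the information.

Sections~\ref{sec:fam}, \ref{sec:surf} and~\ref{sec:null} contain the
proofs of Theorems~\ref{thm:fibers}, \ref{thm:surf} and~\ref{thm:main}.
The examples in Section~\ref{sec:ex} show that curves cannot replace
surfaces, and that without finite generation a null vector need not be
linked to the origin. Section~\ref{sec:stable} treats stability.

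\section{Families of orbits}
\label{sec:fam}

The aim of this section is Theorem~\ref{thm:fibers}. One implication is
a consequence of the following lemma, which applies in particular to
invariant functions.

\begin{lemma}
\label{lem:descend}
Let $\Gamma\subseteq S\times X$ be a family of orbits, and let
$f\in\Of(X)$ be constant on its general fiber. Then $f|_\Gamma$ is the
pullback of a function $\bar f\in\Of(S)$.
\end{lemma}

\begin{proof}
As the characteristic is zero, $f|_\Gamma$ is the pullback of some
$\bar f\in\KK(S)$. Suppose that $\bar f$ has a pole along a prime
divisor. At a general point $s$ of that divisor, $1/\bar f$ is regular
and vanishes. The identity $f\cdot(1/\bar f)=1$ holds near the fiber
$\Gamma_s$, because all components of $\Gamma$ dominate $S$. This
contradicts $\Gamma_s\ne\emptyset$. Since $S$ is normal, $\bar f$ is
regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
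Suppose that $\pi(x)=\pi(y)=p$, and set $d:=\dim Y''$. By Rosenlicht's
theorem, the fibers of $\pi$ over a dense open set $Y^\circ$ are orbit
closures. If $d\le2$, the graph of $\pi$ yields the desired family over
$Y\times\KK^{2-d}$. So let $d\ge3$.

Let $X_1\subseteq X$ be the open set where $X\to Y''$ is flat. It
contains all points lying over the generic point of a prime divisor of
$Y''$, and every such generic point is in the image. Hence the union $Z$
of $Y''\setminus\pi(X_1)$ and the singular locus of $Y''$ is closed of
codimension at least two.

Choose irreducible curves $C_x\ni x$ and $C_y\ni y$ that meet
$X_1\cap\pi^{-1}(Y^\circ\setminus Z)$ and are not contracted by $\pi$.
Let $S'\subseteq Y''$ be cut out by $d-2$ general linear combinations of
generators of the ideal of $\pi(C_x\cup C_y)$. By Bertini's theorem, $S'$
has pure dimension two, meets $Z$ in a finite set, and is smooth outside
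a finite set. For the last point, note that the differentials of the
generators span a space of dimension $d-1$ at general points of the two
curves.

The completed local ring of $Y''$ at $p$ is a domain. By Grothendieck's
connectedness theorem~\cite[XIII, 2.1]{SGA}, the punctured spectrum of its
quotient by $d-2$ elements is connected. In our case it is also regular,
hence irreducible. So only one component of $S'$ passes through $p$, and
its normalization $S$ has a single point $o$ over $p$.

Let $\Gamma$ be the union of the components of $S\times_{Y''}X$ that
dominate $S$. By flatness it contains $S\times_{Y''}X_1$. Therefore only
finitely many fibers of $\Gamma\to S$ are empty. Moreover $\Gamma$
contains curves mapping finitely onto $C_x$ and $C_y$, so that
$x,y\in\Gamma_o$. It remains to delete from $S$ the points with empty
fiber.
\end{proof}

\section{Zariski decompositions on surfaces}
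\label{sec:surf}

We turn to Theorem~\ref{thm:surf} and first recall some facts on volumes.
Put $D_t:=D-tE$ and $v(t):=\vol(D_t)$. By~\cite[Theorems~A and~B]{BFJ},
the volume is continuously differentiable on the big cone, and
$$
r(t) \ := \ -v'(t)/n
$$
is the restricted volume of $D_t$ along $E$. If $r(t)>0$, then $E$ is not
contained in the augmented base locus of $D_t$.

Let $t$ be rational with $D_t$ big and $r(t)>0$. For sufficiently
divisible $m$, take a resolution $\mu\colon Y'\to Y$ of $|mD_t|$. Write
$m\alpha$ for the moving part and $E'$ for the strict transform of $E$.
For every divisor $H$ on $Y$ we have, as $m\to\infty$,
\begin{equation}
\label{eq:fujita}
\alpha^n\to v(t),\qquad
\alpha^{n-1}E'\to r(t),\qquad
\alpha^{n-1}\mu^*H\to\frac1n\,\frac{d}{ds}\Big|_{s=0}\vol(D_t+sH).
\end{equation}
The first limit is Fujita approximation, and the second
is~\cite[Theorem~2.13]{ELMNP}. The third follows from the first and the
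estimate $\vol(D_t+sH)\ge\alpha^n+ns\,\alpha^{n-1}\mu^*H-O(s^2)$. This
estimate holds for both signs of $s$, uniformly in $m$,
see~\cite[Section~3]{BFJ}.

We also use minimality of the Zariski decomposition on a surface: if a
divisor is numerically the sum of a nef divisor and an effective divisor
$N'$, then its negative part is at most $N'$.

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Set $\sigma:=\sigma_E(D)$. If $\sigma=0$, a general complete intersection
surface will do. Let $\sigma>0$. Then $v$ is constant on $[0,\sigma]$,
so $r(\sigma)=0$. Since $v(t)=0$ for large $t$, there is a rational
$b>\sigma$ with $D_b$ big and $r(b)>0$. By continuity, there is a
rational $a$ with
$$
\sigma<a<b,\qquad 0<r(a)<(\eta/b)^{n-1}\,r(b).
$$
Let $\mu\colon Y'\to Y$ be a common log resolution of $|mD_a|$, $|mD_b|$
and $E$, with moving parts $m\alpha$ and $m\beta$. The divisor $E'$ occurs
in neither fixed part.

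Let $S\subseteq Y'$ be the intersection of $n-2$ general members of
$|m\alpha|$, and put $i:=\mu|_S$ and $C:=S\cap E'$. For large $m$, the
numbers $\alpha^n$ and $\alpha^{n-1}E'$ are positive. By Bertini's
theorem, $S$ and $C$ are then smooth and irreducible. The curve $C$ lies
in no other component of $\mu^*E$, and in no component of $\mu^*\Theta$
or of the fixed parts. Moreover, $i^*D$ is big. From now on, we divide
all intersection numbers on $S$ by $m^{n-2}$ and omit restrictions from
the notation.

The divisor $i^*D-aC$ is $\QQ$-linearly equivalent to the sum of $\alpha$
and an effective divisor. Let $Q$ be its positive part. We bound
$Q\cdot C$ from both sides.

{\em Upper bound.} By minimality, $u:=Q-\alpha$ is an effective class.
Apply~\eqref{eq:fujita} with $H=D_a$ and with $H=E$. This gives
$$
0\le\alpha\cdot u\le\alpha\cdot(i^*D-aC-\alpha)
=\alpha^{n-1}\mu^*D_a-\alpha^n+a\,\alpha^{n-1}(\mu^*E-E')\to0 .
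$$
As $Q$ is nef, we also have $u^2=Q\cdot u-\alpha\cdot u\ge-\alpha\cdot u$.

Let $H$ be ample on $Y$. Write $u=\xi\alpha+u_0$ and
$i^*H=\kappa\alpha+H_0$ with $u_0$ and $H_0$ orthogonal to $\alpha$.
Since $\alpha^2\to v(a)>0$, we have $\xi\to0$, and $\kappa$ stays
bounded. Furthermore,
$$
-u_0^2\le\xi^2\alpha^2+\alpha\cdot u\to0,
\qquad
-H_0^2\le\kappa^2\alpha^2 .
$$
The intersection form is negative definite on $\alpha^\perp$ by the Hodge
index theorem. So $u_0\cdot H_0\to0$, and thus $u\cdot i^*H\to0$. Writing
$E$ as a difference of ample divisors, we obtain
\begin{equation}
\label{eq:upper}
Q\cdot C\ \le\ Q\cdot i^*E\ =\ \alpha\cdot i^*E+o(1)\ =\ r(a)+o(1).
\end{equation}

{\em Lower bound.} Put $s:=\sigma_C(i^*D)$. If $s\ge a$ we are done, so
assume $s<a$. We have the Zariski decomposition $i^*D=Q_0+N_0$, where
$N_0$ has coefficient $s$ along $C$. We also have
$i^*D\equiv\beta+N_1$, where $N_1$ is effective with coefficient $b$
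along $C$. Set
$$
\lambda:=\frac{a-s}{b-s},\qquad
Q':=\lambda\beta+(1-\lambda)Q_0,\qquad
N':=\lambda N_1+(1-\lambda)N_0-aC .
$$
Then $i^*D-aC\equiv Q'+N'$, where $Q'$ is nef, and $N'$ is effective and
does not contain $C$. By minimality, $Q-Q'$ is the class of an effective
divisor not containing $C$. The Khovanskii--Teissier inequality on $E'$
and~\eqref{eq:fujita} yield
$$
Q\cdot C\ \ge\ \lambda\,\beta\cdot C\ =\ \lambda\,\beta\alpha^{n-2}E'
\ \ge\ \lambda\Bigl(r(b)^{\frac1{n-1}}\,r(a)^{\frac{n-2}{n-1}}-o(1)\Bigr).
$$
Comparison with~\eqref{eq:upper} shows that
$\lambda\le(r(a)/r(b))^{1/(n-1)}+o(1)$. For large $m$ this is less than
$\eta/b$. Hence $\sigma-s<a-s=\lambda(b-s)<\eta$.
\end{proof}

\section{The null cone}
\label{sec:null}

This section is devoted to Theorem~\ref{thm:main}. We use that a
divisorial valuation restricts to a trivial or divisorial valuation on
any subfield containing $\KK$. We also use Izumi's theorem~\cite{Re}: a
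divisorial valuation centered at a closed point $o$ of a normal variety
is bounded on the local ring by a multiple of $\ord_o$.

For ``(ii)$\Rightarrow$(i)'' we differentiate invariants, in the spirit
of~\cite{EKL}. Arbitrary positive gradings are allowed here.

\begin{proposition}
\label{prop:diff}
Let $X$ be a normal affine $G$-variety such that $\Of(X)$ has a
$G$-stable positive grading, with vertex $0$. Let $f_1,\dots,f_d$, where
$d\ge1$, be a homogeneous transcendence basis of $A:=\Of(X)^G$. Let
$c\in A$ be homogeneous of positive degree, and suppose that $c$ vanishes
at all smooth points where $\omega:=df_1\wedge\dots\wedge df_d$ does. If
$x$ is linked to $0$ by a family on which $c$ is not identically zero,
then $x$ satisfies~\ref{thm:main}(i).
\end{proposition}

\begin{proof}
Extend $\partial/\partial f_j$ to a derivation $\partial_j$ of the field
of fractions of $A$. For $f\in A$, the form $(\partial_jf)\,\omega$ is
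obtained from $\omega$ by replacing $df_j$ with $df$, so it is regular on
the smooth locus. After replacing $c$ with a power, normality gives
$c\,\partial_j(A)\subseteq A$, and we may assume $\deg c\ge\deg f_j$ for
all $j$. By induction, for $f\in A_m$ and every multi-index $I$, the
function $c^{2|I|}\partial^If$ is a homogeneous element of $A$ of degree
at least $m$.

Let $\Gamma\subseteq S\times X$ be the given family, with
$x,0\in\Gamma_o$. On a component of $\Gamma$, choose a divisorial
valuation centered at $(o,0)$. Its values on $A_m$ grow at least linearly
with $m$. Its restriction to $\KK(S)$ is divisorial and centered at $o$.
By Izumi's theorem, there is a $\kappa>0$ with
$\ord_o\bar f\ge\kappa m$ for all $m$ and all $f\in A_m$.

Choose a formal arc $\gamma$ in $\Gamma$ through $(o,x)$ such that
$e:=\ord_\gamma c$ is finite. Then $\ord_\gamma f\ge\kappa m$ for all $m$
and all $f\in A_m$. In particular $e>0$, and
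$$
\ord_\gamma\partial^If\ \ge\ \kappa m-2e|I|.
$$
After a finite base change, $\gamma$ lifts to a resolution $X'\to X$,
where it passes through a point $x'$ over $x$. Let
$\delta_1,\dots,\delta_k$ be derivations of $\Of_{X',x'}$. By the chain
rule,
$$
\delta_1\cdots\delta_kf=\sum_{|I|\le k}b_I\,\partial^If
\qquad\text{with } b_I\in\Of_{X',x'} .
$$
This function vanishes at $x'$ whenever $2ek<\kappa m$. Hence
$\ord_{x'}f\ge\kappa m/(2e)$, and Izumi's theorem on $X$ finishes the
proof.
\end{proof}

For the converse, we return to the setting of Theorem~\ref{thm:main}. Let
$P$ be the projectivization of $X$, put $L:=\KK(P)^G$, and let $n$ be the
transcendence degree of $L$. Fix $0\ne c\in A_l$ with $l>0$. For $m$
divisible by $l$, set $L_m:=A_m/c^{m/l}\subseteq L$. By hypothesis, the
spaces $L_m$ generate the field $L$.

\begin{lemma}
\label{lem:model}
Suppose $n\ge1$ and $0\ne x\in X$. There are a smooth projective variety
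$Y$ with $\KK(Y)$ finite and Galois over $L$, rational maps
$h_1,\dots,h_r\colon Y\dashrightarrow X$, and divisors
$\Delta_1,\dots,\Delta_r,D$ on $Y$ with the following properties.
\begin{enumerate}
\item[(a)]
We have $c(h_j)=1$. The map $[h_j]\colon Y\to P$ is a morphism, and the
coordinates of $h_j$ generate $\Of_Y(\Delta_j)$. For general $y$, all
points $[h_j](y)$ lie in one $G$-orbit.
\item[(b)]
We have $D\le\Delta_j$ for all $j$. Near each point of $Y$, equality
holds for some $j$.
\item[(c)]
Some prime divisor $E\subset Y$ is mapped to $[x]$ by $[h_1]$.
\item[(d)]
For $m$ divisible by $l$, the space $H^0(Y,mD)\subseteq\KK(Y)$ is Galois
stable, and its intersection with $L$ is $L_m$. Moreover,
$f(h_j)=f/c^{m/l}$ for $f\in A_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a projective resolution $P'\to P$ and a morphism
$q\colon P'\to Y_0$ onto a smooth projective model of $L$. Only finitely
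many prime divisors of $P$ have an image of codimension at least two in
$Y_0$. After blowing up $Y_0$ and $P'$, we may assume that there are none,
and that a prime divisor of $P'$ lies over $[x]$. We identify prime
divisors of $P$ with their strict transforms, and write $\Delta$ for the
pullback of $\div(c)$ to $P'$.

Let $Y_1\subseteq P'$ be a general $n$-dimensional complete intersection
of very ample divisors. Its image in $P$ contains $[x]$. Let $\mathcal T$
be the finite set of prime divisors $T$ of $P$ with
$q(T)\subseteq q(Y_1\cap\Supp\Delta)$. Let $Y_2$ be a second such complete
intersection, general also with respect to $\mathcal T$.

Suppose that $\varphi\in L^*$, that $k\ge0$, and that
$\div\varphi+k\Delta$ restricts to effective divisors on $Y_1$ and $Y_2$.
We claim that $\varphi c^k\in A$. As $X$ is normal, it suffices to show
that $\varphi c^k$ has no pole along any prime divisor $T$ of $P$.
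\begin{itemize}
\item
If $q(T)=Y_0$, then $\ord_T\varphi=0$.
\item
If $q(T)$ is a divisor and $T\notin\mathcal T$, then a prime divisor of
$Y_1$ dominating $q(T)$ is not contained in $\Supp\Delta$. So $\varphi$
has no pole along $q(T)$, hence none along $T$.
\item
If $T\in\mathcal T$, then $Y_2$ meets $T$ transversally along a prime
divisor $T_2$ of $Y_2$ that dominates $q(T)$ and lies in no other
component of $\Delta$ or $q^*q(T)$. The coefficients of
$\div\varphi+k\Delta$ along $T$ and $T_2$ therefore agree.
\end{itemize}
This proves the claim.

The generic points of $Y_1$ and $Y_2$ define points of $P$ with values in
an algebraic closure of $L$. Lift them to points of $X$ with $c=1$. Let
$h_1,\dots,h_r$ be all Galois conjugates of the two lifts, where $h_1$
comes from $Y_1$. Let $Y$ be a smooth projective model of the field
generated over $L$ by their coordinates, such that all $[h_j]$ are
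morphisms. The coordinates of $h_j$ generate a sheaf $\Of_Y(\Delta_j)$
with $l\Delta_j=[h_j]^*\div(c)$. All $[h_j]$ induce the same inclusion
$L\subseteq\KK(Y)$, so Rosenlicht's theorem completes~(a).

After further blow ups, (c) holds and $\sum_j\Of_Y(-\Delta_j)$ is an
invertible sheaf $\Of_Y(-D)$. This gives~(b). The space $H^0(Y,mD)$
consists of the $\varphi$ such that $\nu(\varphi)\ge m\,\nu(h_j)$ for all
$j$ and all divisorial valuations $\nu$. Here $\nu(h_j)$ is the least
value of a coordinate of $h_j$. This condition is Galois invariant and
holds for the elements of $L_m$. The remaining inclusion in~(d) is the
claim above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By generic smoothness of $(f_1,\dots,f_d)$ on the smooth locus of $X$, a
non-zero $c$ as in Proposition~\ref{prop:diff} exists. So (ii)
implies~(i).

Assume~(i), and fix $c$, which we may take of positive degree $l$. For
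$v\in X$ with $c(v)\ne0$, the closure of
$\{(t,t\,gv);\ t\in\KK,\ g\in G\}$ is a family over $\KK$ whose fiber at
$t=0$ contains the origin. Multiplying the base by $\KK$ settles the case
$x=0$.

The case $n=0$, where $P$ has a dense orbit, is similar. Let $W$ be a
component of $\{(t,z);\ c(z)=t^l\}\subseteq\KK\times X$ through $(0,x)$.
It is a cone, and $W\to X$ is finite and surjective. Hence $G\cdot W$ has
a dense $(G\times\KK^*)$-orbit, so it is one of the families just
described.

From now on, let $x\ne0$ and $n\ge1$, and take the data of
Lemma~\ref{lem:model}. By~(d), the divisor $D$ is big. Subscripts will
denote coefficients of divisors. Put $\delta:=(\Delta_1)_E$.

{\em Step 1: a bound for $\sigma_E(D)$.}
Let $m$ be divisible by $l$. Since $[h_1]$ maps $E$ to $[x]$,
condition~(i) gives $\ord_E\varphi\ge(\varepsilon-\delta)m$ for all
$\varphi\in L_m$. By~(d), an arbitrary $\varphi\in H^0(Y,mD)$ satisfies an
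equation $\varphi^N+a_1\varphi^{N-1}+\dots+a_N=0$ with $a_k\in L_{km}$. So
the same bound holds for it, and
$$
\sigma_E(D)\ \ge\ D_E+\varepsilon-\delta .
$$

{\em Step 2: a contractible curve.}
We construct a smooth projective surface $S$ with a morphism
$i\colon S\to Y$ whose image meets the open set where all $h_j$ are
regular and the last assertion of~(a) holds. On $S$ we find a connected
curve $Z$ with negative definite intersection matrix, a component $C$ of
$Z$, and a $\QQ$-divisor $B$ with these properties:
\begin{itemize}
\item
$i(C)\subseteq E$, and $(i^*\Delta_1)_C=\delta>B_C$;
\item
$B-i^*D$ is supported on $Z$, and $B$ has degree zero on all components
of $Z$.
\end{itemize}
For $n\ge2$, apply Theorem~\ref{thm:surf} with $\eta=\varepsilon$ and a
sufficiently large $\Theta$. For $n=1$, where $\sigma_E(D)=0$, take
$S=Y\times\PP^1$ and $C=E\times\PP^1$. Let $N$ be the negative part of
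$i^*D$. In both cases $(i^*\Delta_1)_C=\delta$, and Step~1 gives
$(i^*D-N)_C<\delta$.

If $C\subseteq\Supp N$, let $Z$ be the connected component of $\Supp N$
containing $C$. We get $B$ by subtracting from $i^*D$ the part of $N$
supported on $Z$. Otherwise, blow up a general point of $C$. Then take the
exceptional curve for both $C$ and $Z$, and the pullback of $D$ for $B$.

{\em Step 3: rescaling.}
By Artin's theorem~\cite[Corollary~6.12]{Ar}, the curve $Z$ can be
contracted to a point of a normal algebraic space. Let $(S_1,o)$ be a
small affine \'etale neighbourhood of this point. Base change gives a
resolution $\widetilde S_1\to S_1$ with exceptional locus $Z$, and
$\widetilde S_1$ is \'etale over $S$. We pull back $B$ and the $h_j$ to
$\widetilde S_1$.

As $Z$ is connected and negative definite, it supports a $\QQ$-divisor
$H$ with positive coefficients that has negative degree on each component
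of $Z$. Scale it so that $H_C=\delta-B_C$. The divisor $-(B+H)$ is ample
over the affine surface $S_1$, so some multiple $-k(B+H)$ is integral and
globally generated. Thus there is a $\psi\in\KK(S_1)^*$ with
$$
\div\psi\ =\ k(B+H)+R ,
$$
where $R$ is effective and contains no component of $Z$. Since
$R\cdot C>0$, the image of $R$ in $S_1$ contains a curve through $o$.

Let $S_2$ be the normalization of $S_1$ in a field $\KK(S_1)(u)$ with
$u^k=\psi$. Define $\Gamma\subseteq S_2\times X$ as the closure of the set
of points $(s,\,u(s)\,g\,h_1(s))$, where $g\in G$ and $s$ is general. All
components of $\Gamma$ dominate $S_2$, and its general fiber is an orbit
closure. On $\Gamma$ we have $c=u^l\ne0$.

{\em Step 4: the fibers of\/ $\Gamma$.}
By~(a), for every $j$ there is an $l$-th root of unity $\zeta_j$ such that
$\Gamma$ contains the graph of $\zeta_juh_j$. Let $C_2\subset S_2$ be an
irreducible curve, lying over the curve $C_1\not\subseteq Z$ of
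$\widetilde S_1$. By~(b), some $h_j$ has order $-B_{C_1}$ along $C_1$. The
order of $uh_j$ along $C_2$ is then a positive multiple of
$R_{C_1}\ge0$.

Thus the constructible image of $\Gamma\to S_2$ contains the generic point
of every curve. After deleting finitely many points from $S_2$, namely
those with empty fiber, $\Gamma$ is a family of orbits. If $R_{C_1}>0$,
then $\Gamma$ contains $C_2\times\{0\}$. By going down, every point
$o'\in S_2$ over $o$ lies on such a curve. Hence $0\in\Gamma_{o'}$.

Finally, extend $\ord_C$ to a valuation $\nu$ of $\KK(S_2)$. Its center is
a point $o'$ over $o$. We have $\nu(u)=\delta$ and $\nu(h_1)=-\delta$. So
$uh_1$ is regular at $\nu$, and by~(c) its reduction is a non-zero multiple
of $x$. Therefore $\Gamma_{o'}$ contains $\lambda x$ for some
$\lambda\in\KK^*$. Multiplying all fibers by $\lambda^{-1}$, we obtain a
family that links $x$ to the origin.
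\end{proof}

\section{Examples}
\label{sec:ex}

We start with a representation for which families over curves do not
suffice.

\begin{example}
Let $G=\KK^2$ act on $V=(\KK^2)^3$ by
$$
(\lambda,\mu)\cdot(w,y,z)\ =\ (w,\ y+\lambda w,\ z+\mu w).
$$
Consider the fixed point $x=(0,e_1,e_2)$. The closure of the set of all
points
$$
(s;\ s,\ \lambda s,\ e_2+\mu s),\qquad 0\ne s\in\KK^2,
$$
is a family of orbits over $\KK^2$. Taking $s=te_1$, $\lambda=1/t$,
$\mu=0$ and letting $t\to0$, we find $x$ in the fiber over $s=0$. Taking
$s=te_2$, $\lambda=0$, $\mu=-1/t$, we find the origin there. So $x$ is a
null vector.

If $(w,y,z)$ and $(w,y',z')$ lie in one orbit, then $y-y'$ and $z-z'$ are
linearly dependent. A family $\Gamma$ over a smooth curve $S$ is flat, so
all components of $\Gamma\times_S\Gamma$ dominate $S$. The dependence
therefore persists in every fiber, and no fiber contains both $x$ and $0$.
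\end{example}

Next we consider Roberts' action, which also appears
in~\cite[Example~4.6]{ACH}. It is homogeneous for a weighted grading, and
it shows why the order of vanishing enters Theorem~\ref{thm:main}.

\begin{example}
For $m\ge2$, let $\lambda\in\KK$ act on $\KK^7$ by fixing $x,y,z$ and
adding
$$
\lambda\,(x^{m+1},\ y^{m+1},\ z^{m+1},\ x^my^mz^m)
$$
to $(s,t,u,v)$. Give $x,y,z$ degree $1$, give $s,t,u$ degree $m+1$, and
give $v$ degree $3m$. Let $p=(0,\dots,0,1)$. By~\cite{Ro}, all homogeneous
invariants of positive degree vanish at $p$, and for every $N$ there is a
homogeneous invariant with leading term $xv^N$ with respect to $v$. These
invariants have order one at $p$, so condition~\ref{thm:main}(i) fails.

We show that $p$ is not linked to the origin by any family. The invariants
$$
x,\quad y,\quad z,\quad x^{m+1}t-y^{m+1}s,\quad x^{m+1}u-z^{m+1}s,
\quad xv-y^mz^ms
$$
form a transcendence basis, and their differentials are independent where
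$x\ne0$. By Proposition~\ref{prop:diff}, the function $x$ would vanish on
a linking family. By symmetry, so would $y$ and $z$. The general fiber
would then be a fixed point, and Lemma~\ref{lem:descend}, applied to $v$,
gives a contradiction.
\end{example}

\section{Stable points}
\label{sec:stable}

We apply Theorem~\ref{thm:main} to the cones $X_k$. They satisfy its
hypotheses because $G$ is unipotent. Their invariants need not be known
to be finitely generated, so the theorem is needed in full strength.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $p$ be stable, with $f$ as in the definition. The action on $P_f$ is
proper, which gives~(a). The ideal of $G\cdot p$ in $\Of(P_f)$ is
generated by invariants $f_j/f^a$, where $a$ may be taken large. For
$k=a\deg f$, the $f_j$ define invariant sections of $\mathcal L_k$ without
common zero over $p$. Now Lemma~\ref{lem:descend} gives~(b).

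Conversely, assume (a) and~(b). Let $U$ be a smooth invariant
neighbourhood of $p$ on which $G$ acts properly, and hence freely. The
quotient $Q:=U/G$ is a smooth separated algebraic space of dimension
$n\ge1$. Let $q\in Q$ be the image of $p$. The main task is to show that
$Q$ is a scheme near $q$.

Let $\widetilde Q\to Q$ be the blow up of $q$, with exceptional divisor
$E_q$. Then $b^{-1}(U)\to\widetilde Q$ is a principal bundle. The bundle
$\Of(k)$ descends to a line bundle $M$ on $Q$. The invariant sections of
$\mathcal L_k^m$ give a finite dimensional space $\Lambda_m$ of sections
of $M^m\otimes\mathfrak m_q^m$. For large and divisible $m$, it defines a
birational map.

Let $Z_m\subseteq E_q$ be the closed set where all elements of
$\Lambda_m$, viewed as sections of $M^m(-mE_q)$, vanish to order at least
$m/(n+1)$. We have $Z_{m'}\subseteq Z_m$ whenever $m$ divides $m'$. By~(b)
and Theorem~\ref{thm:main}, the intersection of all $Z_m$ is empty. So we
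can fix $m$ such that $Z_m=\emptyset$ and $\Lambda_m$ is birational.

Embed $Q$ into a smooth proper algebraic space $\overline Q$,
using~\cite{CLO} and resolution of singularities. Extend $M$ so that the
elements of $\Lambda_m$ extend. Let $\mathcal J$ be the multiplier ideal
of $\frac{n+1}{m}\cdot\Lambda_m$ on $\overline Q$. On $\widetilde Q$, this
system is the sum of $(n+1)E_q$ and a system of multiplicity less than one
at each point of $E_q$. The latter has trivial multiplier ideal near
$E_q$, by~\cite[Proposition~9.5.13]{La}. Since the relative canonical
divisor is $(n-1)E_q$, the birational transformation
rule~\cite[Theorem~9.2.33]{La} shows that $\mathcal J=\mathfrak m_q^2$
near $q$.

On a projective log resolution, the moving part of $\Lambda_m$ is nef and
big. Kawamata--Viehweg vanishing and local
vanishing~\cite[Section~9.4]{La} therefore give
$$
H^1\bigl(\overline Q,\ \omega_{\overline Q}\otimes M^{n+1}\otimes\mathcal J\bigr)=0 .
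$$
Consequently, the sections of $\omega_{\overline Q}\otimes M^{n+1}$
generate all $1$-jets at $q$. Suitable ratios of them define an \'etale
map from a neighbourhood of $q$ to $\KK^n$. A separated algebraic space
that is \'etale over a scheme is a scheme~\cite[II.6]{Kn}. Hence $q$ has an
affine open neighbourhood $Q'$.

The preimage $U'\subseteq P$ of $Q'$ is a trivial principal bundle,
because $G$ is unipotent. In particular $U'$ is affine, so $P\setminus U'$
is an invariant hypersurface. By factoriality, the cone over it is the
zero set of an invariant $f$. The divisor of $f$ is $\KK^*$-invariant and
$X$ has only constant units, so $f$ is homogeneous. Thus $U'=P_f$ and
$Q'=\Spec\Of(P_f)^G$, which shows that $p$ is stable.
\end{proof}

\end{document}
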